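\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[The identifiability threshold for centered Gaussian mixtures]{The identifiability threshold for mixtures of centered Gaussians and sums of powers of quadratics in many variables}
\author{Claude}
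\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge 3$ and $n\ge 37\binom{2d}{3}$. We prove that a general sum of $m$ $d$-th powers of quadratic forms in $n$ variables determines its summands if and only if $m\binom{n+1}{2}<\binom{n+2d-1}{2d}$. For cubes in $n\ge 740$ variables, this replaces the bound of Blomenhofer, Casarotti, Micha{\l}ek and Oneto by the optimal one. We also find the exact threshold for the inhomogeneous version of the problem. As a consequence, in the same range of $n$, a general mixture of centered Gaussians with unknown weights is determined by its moments of degree at most $2d$ whenever it has fewer parameters than even moments. The proof uses a differential Horace degeneration, whose residual problem is solved by a dimension count. The same degeneration controls the tangential contact locus in the last subgeneric rank and the tangential projection in the perfect case.
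\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A mixture of $m$ centered Gaussians on $\R^n$ is described by its weights and by $m$ covariance forms $q_1,\dots,q_m$. If the weights are equal, its moments of degree $2d$ carry the same information as the form
\begin{equation}\label{eq:dec}
f=q_1^d+\dots+q_m^d .
\end{equation}
We say that \emph{identifiability holds in rank $m$} if, for general complex $q_1,\dots,q_m$, the form $f$ has no other expression of this kind, up to the order of the $q_i$ and to $d$-th roots of unity. For $d=2$ and $m\ge2$ this fails, because the orthogonal group acts on the decompositions. The first case of interest is therefore $d=3$.

Put $K=\binom{n+1}{2}$ and $N=\binom{n+2d-1}{2d}$. Counting parameters shows that identifiability requires $m\le N/K$. Blomenhofer, Casarotti, Micha{\l}ek and Oneto \cite{BCMO} proved it for $d=3$, $n>16$ and $m\le N/K-K-1$. This leaves about $n^2/2$ ranks undecided for each $n$. We decide all of them once $n$ exceeds an explicit constant.

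\subsection{Statement of main results}
For cubes the result reads as follows.

\begin{thm}\label{thm:cubes}
Let $n\ge 740$ and $m\ge1$. A general sum of $m$ cubes of complex quadratic forms in $n$ variables has a unique such representation, up to order and third roots of unity, if and only if
\[
m<\binom{n+5}{6}\Big/\binom{n+1}{2}.
\]
\end{thm}

For Gaussian mixtures we obtain two statements. The second allows unknown weights and uses the moments of lower degree as well. It reaches about $7n^2/90$ components further than the parameter count for the sixth moments alone.

\begin{cor}\label{cor:gauss}
Let $n\ge740$.
\begin{enumerate}[(a)]
\item If $m\binom{n+1}{2}<\binom{n+5}{6}$, then a general uniformly weighted mixture of $m$ centered Gaussians on $\R^n$ is determined, among all such mixtures, by its moments of degree $6$.
\item If
\[
m\left(\binom{n+1}{2}+1\right)<\binom{n+5}{6}+\binom{n+3}{4}+\binom{n+1}{2}+1,
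\]
then a general mixture of $m$ centered Gaussians on $\R^n$ is determined, among all mixtures of at most $m$ centered Gaussians, by its moments of degree at most $6$.
\end{enumerate}
In either case, if the opposite strict inequality holds, a general mixture shares these moments with infinitely many others.
\end{cor}

Both follow from a theorem on arbitrary powers. Throughout the paper, $S$ is one of the two graded rings
\begin{equation}\label{eq:rings}
\C[x_1,\dots,x_n]\qquad\text{or}\qquad \C[x_1,\dots,x_n,t],\qquad \deg x_i=1,\quad \deg t=2,
\end{equation}
and $K=\dim S_2$, $N=\dim S_{2d}$. Identifiability refers to the sums \eqref{eq:dec} with $q_i\in S_2$.

\begin{thm}\label{thm:main}
Let $d\ge3$, $n\ge 37\binom{2d}{3}$ and $m\ge 1$. For both rings \eqref{eq:rings}:
\begin{enumerate}[(i)]
\item the closure of the set of sums \eqref{eq:dec} has dimension $\min\{mK,N\}$;
\item identifiability holds in rank $m$ if and only if $mK<N$.
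\end{enumerate}
\end{thm}

We expect the lower bound on $n$ to be unnecessary for $n\geq 3$, but we have not been able to remove it; see Remark~\ref{rem:final}.

\subsection{Outline of this paper}
Section~\ref{sec:gauss} deduces Corollary~\ref{cor:gauss} from Theorem~\ref{thm:main}. Section~\ref{sec:prelim} collects the facts on secant varieties that we use. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by passing from $n-1$ to $n$ variables. No step relies on a computer.

\subsection{Related work}
For powers of linear forms the corresponding questions have complete answers. The dimensions were found by Alexander and Hirschowitz \cite{AH95}, the subgeneric ranks were treated by Chiantini, Ottaviani and Vannieuwenhoven \cite{COV}, and the generic rank by Galuppi and Mella \cite{GM}.

For powers of quadratics, the bound of \cite{BCMO} combines a theorem of Nenashev \cite{Ne} with a criterion of Casarotti and Mella \cite{CM}. Blomenhofer and Casarotti \cite{BC23,BC25} extended the arguments of Nenashev and {\AA}dlandsvik \cite{Ad} to invariant varieties and vector bundles. Their results also leave about $K$ ranks open below $N/K$. Further bounds were obtained by degeneration by Casarotti and Postinghel \cite{CP}. For $n=3$, Dinh and H\`a \cite{DH} recently determined the dimensions of all secant varieties of $d$-th powers of forms, for $d\ge 3$. Part (i) of Theorem~\ref{thm:main} gives, for quadratics and in our range of $n$, the generic rank predicted in \cite[Conjecture 1.2]{LORS}.

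Part (ii) does not follow from part (i) by the known criteria. The strongest of them, due to Massarenti and Mella \cite{MM}, requires $(m+1)K\le N$. It thus never reaches the rank $\lfloor N/K\rfloor$. We show that this rank is identifiable exactly when $K$ does not divide $N$.

Several ideas in the proof come from earlier work. The differential Horace method, and its use to absorb an initial error during an induction, are due to Alexander and Hirschowitz \cite{AH95,AH00}. It was combined with the bounds of \cite{BC23} by Abo, Brambilla, Galuppi and Oneto \cite{ABGO}. Our dimension count for the residual problem is in the spirit of Hochster and Laksov \cite{HL}, with a tangent space argument as in \cite{CC}. Disproving identifiability by degenerating a tangential projection is the strategy of \cite{GM}.

\section{From mixtures of centered Gaussians to sums of powers}\label{sec:gauss}

Let $Y$ be a centered Gaussian vector with covariance form $q(x)=\mathbb E\langle x,Y\rangle^2$. Its odd moments vanish, and $\mathbb E\langle x,Y\rangle^{2j}=(2j-1)!!\,q^j$. Hence the moments of degree $2j$ of a mixture with weights $\lambda_i$ and covariance forms $q_i$ are equivalent to the form $\sum_i\lambda_iq_i^j$. All its moments of degree at most $2d$ are equivalent to the single element
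\begin{equation}\label{eq:inhom}
\sum_{i=1}^m\lambda_i(t+q_i)^d=\sum_{j=0}^d\binom dj t^{d-j}\sum_{i=1}^m\lambda_iq_i^j
\end{equation}
of the second ring in \eqref{eq:rings}. The following argument works for every $d$ and $n$ covered by Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
(a) Positive definite forms are Zariski dense among complex quadratic forms. By Theorem~\ref{thm:main}, the moments of a general mixture therefore determine the powers $q_i^d$. A positive semidefinite form is determined by its $d$-th power.

(b) The tuples $(\lambda_i^{1/d}(t+q_i))_i$ with $\lambda_i>0$ and $q_i$ positive definite are Zariski dense in $S_2^m$. Uniqueness is unaffected by a common rescaling, so we may normalize $\sum\lambda_i=1$. By Theorem~\ref{thm:main}, the element \eqref{eq:inhom} of a general mixture determines its summands. Their coefficients of $t^d$ and $t^{d-1}$ give $\lambda_i$ and $q_i$.

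If $mK>N$, the moment map goes from a real manifold to a space of smaller dimension. Its fibers have positive dimension wherever its rank is maximal.
\end{proof}

\section{Preliminaries on secant varieties}\label{sec:prelim}

\begin{notation*}
We fix $d\ge3$ and put $D=2d$, $N_j=\dim S_j$ and $b_j(n)=\binom{n+j-1}{j}$. We abbreviate $b_j=b_j(n)$ and $S^\circ=\C[x_1,\dots,x_n]$. Thus $N_j=b_j$ for the first ring and $N_j=b_j+b_{j-2}+\cdots$ for the second. A product of subspaces of $S$ means the span of the products of their elements. Subspaces are \emph{independent} if their sum is direct.
\end{notation*}

The map $[q]\mapsto[q^d]$ is an injective immersion of $\PP(S_2)$, and its image spans $\PP(S_D)$. The affine tangent space of the image at $[q^d]$ is
\[
T_q=q^{d-1}S_2 .
\]
By Terracini's lemma, the dimension in Theorem~\ref{thm:main}(i) equals $\dim(T_{q_1}+\dots+T_{q_m})$ for general $q_i$. We use two known results on identifiability.

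\begin{thm}\label{thm:known}
Let $X\subset\PP^{N-1}$ be a smooth, irreducible, nondegenerate projective variety of dimension $K-1\ge 2$.
\begin{enumerate}[(a)]
\item \textup{(\cite[Proposition 2.4]{CO}, see also \cite[Section 4.2]{BCMO})} Suppose that $y_1,\dots,y_m\in X$ have independent tangent spaces, with span $W$, and that $y_1$ is an isolated point of the contact locus $\{y\in X: T_yX\subset W\}$. Then a general point of the $m$-th secant variety lies in the span of a unique set of $m$ points of $X$.
\item \textup{(\cite[Theorem 2.1]{Me})} Suppose that $mK=N$ and that a general point of $\PP^{N-1}$ lies in the span of a unique set of $m$ points of $X$. Then the projection $X\dashrightarrow\PP^{K-1}$ from $m-1$ general tangent spaces is birational.
\end{enumerate}
\end{thm}

\begin{defi}
The \emph{Hessian} of $\lambda\in S_D^*$ at $q\in S_2$ is the bilinear form $(g,h)\mapsto\lambda(q^{d-2}gh)$ on $S_2$. We call $m$ \emph{nodal} for $S$ if there are independent spaces $T_{q_1},\dots,T_{q_m}$ and a functional $\lambda$ vanishing on them whose Hessian at $q_1$ has rank $K-1$.
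\end{defi}

The rank cannot be larger, since $q_1$ is in the kernel. Over the locus where the $T_{q_i}$ are independent, their annihilators form a vector bundle. So if one tuple has the stated property, a general tuple has it. If $m$ is nodal, so is every smaller positive integer.

\begin{lemma}\label{lem:nodal}
If $m$ is nodal, then identifiability holds in rank $m$.
\end{lemma}

\begin{proof}
The cone over the contact locus lies in the scheme $\{q:\lambda(q^{d-1}S_2)=0\}$. The tangent space of this scheme at $q_1$ is the kernel of the Hessian, which is $\C q_1$. Now apply Theorem~\ref{thm:known}(a).
\end{proof}

The next lemma is a version of the stationarity argument of \cite{Ad,Ne,BC23,BC25}. We include the proof because our representations need not be irreducible.

\begin{lemma}\label{lem:stat}
Let $U$ be a finite-dimensional representation of a group in which every nonzero subrepresentation has dimension at least $M$. Consider finitely many irreducible invariant families of subspaces of $U$ of dimension at most $\kappa$. If $w\kappa+\kappa^2\le M$, then $w$ general members of prescribed families are independent.
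\end{lemma}

\begin{proof}
Otherwise one of them, say $E$, meets the sum of the others. Add further general members, one at a time, as long as a member of some family enlarges this intersection. After fewer than $\kappa$ steps we have $E_1,\dots,E_u$, with $u<w+\kappa$, such that $A=E\cap\sum E_i\ne0$ is not enlarged by a general member of any family.

Replace one $E_i$ by a general member $E_i'$ of the same family. The old and the new intersection both equal the one obtained by using $E_i$ and $E_i'$ together. Replacing all the $E_i$ in turn, we find $A\subset\sum E_i'$ for general $E_1',\dots,E_u'$. The vectors that lie in $\sum E_i'$ for a general tuple form a subrepresentation. Hence $M\le u\kappa$, a contradiction.
\end{proof}

\begin{remark}\label{rem:socle}
For the group of graded automorphisms of $S$, every nonzero subrepresentation of $S_j$ contains $S_j^\circ$. Indeed, with $f(x,t)\neq0$ it contains $f(x,\varepsilon t+Q)$ for all $\varepsilon\ne0$ and $Q\in S_2^\circ$. So it contains $f(x,Q)$, which is nonzero for a suitable $Q$, and $S_j^\circ$ is irreducible under $\GL_n$.
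\end{remark}

Finally we need a standard averaging inequality.

\begin{lemma}\label{lem:avg}
Let $A,B$ be subspaces of an irreducible polynomial representation $U$ of $\GL_k(\C)$. For some $g\in\GL_k(\C)$,
\[
\dim\,(gA+B)/B\ \ge\ \dim A\cdot\dim (U/B)/\dim U .
\]
\end{lemma}

\begin{proof}
Fix a Hermitian product invariant under the unitary group. Consider the composite of the orthogonal projections onto $gA$ and onto $B^\perp$. Its rank is the left side, and its trace is at most its rank. By Schur's lemma, the average of the trace over unitary $g$ is the right side.
\end{proof}

\section{Identifiability for powers of quadratics}\label{sec:proof}

Write $x=x_n$ and $\partial=\partial/\partial x$. Let $R\subset S$ be the subring generated by all variables other than $x$. It is the ring of the same kind for $n-1$, and we put $K'=\dim R_2=K-n$ and $N'=\dim R_D$. We also put
\[
P=\C[x_1,\dots,x_{n-1}],\qquad V=S_{D-1},\qquad V_0=P_{D-1}.
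\]
The map $\partial\colon S_D\to V$ is surjective with kernel $R_D$.

\subsection{A differential Horace degeneration}
Three kinds of subspaces of $V$ will occur:
\begin{align*}
E_p&=\partial T_p, && p\in S_2\setminus R_2, && \dim E_p=K,\\
E_{q,l}&=q^{d-2}(lR_2+qS_1), && q\in R_2,\ 0\ne l\in R_1,\ l\nmid q, && \dim E_{q,l}=K-1,\\
F_q&=q^{d-1}S_1, && 0\ne q\in R_2, && \dim F_q=n.
\end{align*}
The dimensions follow from $T_p\cap R_D=0$ and $lR_2\cap qS_1=\C lq$. We will use the identity
\begin{equation}\label{eq:identity}
\partial\Big((q+xl)^{d-1}\big(q-(d-1)xl\big)\Big)=-d(d-1)\,x\,l^2(q+xl)^{d-2}.
\end{equation}
For $\varepsilon\ne0$ define an isomorphism
\[
\Theta_\varepsilon\colon S_D\to R_D\oplus V,\qquad f\mapsto(\varepsilon^3f|_{x=0},\ \partial f).
\]

\begin{lemma}\label{lem:limits}
For $p,q,l$ as above we have, as $\varepsilon\to0$,
\[
\Theta_\varepsilon T_p\to 0\oplus E_p,\qquad
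\Theta_\varepsilon T_{q+\varepsilon^2xl}\to\C q^d\oplus E_{q,l},\qquad
\Theta_\varepsilon T_q= q^{d-1}R_2\oplus F_q .
\]
\end{lemma}

\begin{proof}
The first and third statements are immediate. For the second, put $f_h=(q+\varepsilon^2xl)^{d-1}h$. If $h\in R_2$, then $\varepsilon^{-2}\Theta_\varepsilon f_h\to(0,(d-1)q^{d-2}lh)$. If $h\in xS_1$, then $\Theta_\varepsilon f_h\to(0,q^{d-1}\partial h)$, and $\partial(xS_1)=S_1$. If $h=q-(d-1)\varepsilon^2xl$, then $\partial f_h=O(\varepsilon^4)$ by \eqref{eq:identity}, so $\varepsilon^{-3}\Theta_\varepsilon f_h\to(q^d,0)$. These limits span a space of dimension $K$.
\end{proof}

The problem thus splits into one in $R_D$, to be handled by induction, and a residual problem in $V$. We record the estimates needed for both. Put
\[
n_1=9\binom D3=3d(D-1)(D-2)\ge180,
\]
\[
\theta=\frac{b_{D-1}}{dn},\qquad \eta=\frac{b_{D-3}}{(D-1)(D-2)},\qquad v_0=b_{D-4}+d\,b_{D-5}.
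\]

\begin{lemma}\label{lem:num}
For $n\ge n_1$ we have:
\begin{enumerate}[(a)]
\item $N_j\le1.002\,b_j$ for $j\le D$;
\item $N_{D-3}\le0.34\,\theta$, \ $b_{D-2}\le0.09\,n\theta$ \ and \ $nK\le\theta$;
\item $b_{D-1}\ge2\eta K$, \ $K\le0.34\,\eta$ \ and \ $v_0+K+1\le0.7\,\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $b_{j-1}/b_j=j/(n+j-1)$ and $D/n\le1/30$. Part (a) follows by summing a geometric series.

For (b), we have $b_{D-3}\le b_{D-1}(D-1)(D-2)/n^2\le\theta/3$ and $b_{D-2}\le\frac{31}{120}n\,b_{D-3}$. Moreover $\theta\ge b_5/(3n)=(n+1)(n+2)(n+3)(n+4)/360\ge nK$.

For (c), note that $b_{D-1}=\eta(n+D-2)(n+D-3)$, that $b_{D-4}\le\frac{2d-3}{3d}\eta$, and that $d\,b_{D-5}\le b_{D-4}/30$. Finally, $K+1\le1.001\,b_{D-4}$ if $d=3$, and $K+1\le0.01\,b_{D-4}$ if $d\ge4$.
\end{proof}

\subsection{The residual problem}
The following proposition is the main step. The large spaces $E_p$ and $E_{q,l}$ leave about a fraction $1/d$ of $V$ free, which is enough for Lemma~\ref{lem:stat}. The small spaces $F_q$ depend on many more parameters than their dimension, and we show that they fill the rest with no loss.

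\begin{prop}\label{prop:res}
Let $n\ge n_1$, $v\ge v_0$ and $a\ge0$, and suppose that
\[
\Lambda=\Lambda(v,a):=N_{D-1}-vK-a(K-1)\ \ge\ 0.99\,n\theta .
\]
Then, for every $s\ge0$, the sum of $v$ general spaces $E_{p_1},\dots,E_{p_v}$, of $a$ general spaces $E_{q,l}$ and of $s$ general spaces $F_q$ has codimension $\max\{\Lambda-sn,0\}$ in $V$. If $sn<\Lambda$, this sum is annihilated by some $G\in V^*$ such that the Hessian of $G\circ\partial$ at $p_1$ has rank $K-1$.
\end{prop}

We keep these hypotheses until the end of this subsection. Let $w=v+a$, and let $W\subset V$ be the sum of the $w$ general large spaces. For a subspace $A\subset V$ put $\rk_W A=\dim\,(A+W)/W$.

\begin{lemma}\label{lem:indep}
The $w$ large spaces are independent, so that $\dim W^\perp=\Lambda$. For general $G\in W^\perp$, the Hessian of $G\circ\partial$ at $p_1$ has rank $K-1$.
\end{lemma}

\begin{proof}
Put
\[
\bar E_{q,l}=q^{d-2}(lR_2+qR_1)\subset R_{D-1},\qquad J_{q,l}=\langle q^{d-1},q^{d-2}l^2\rangle\subset R_{D-2}.
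\]
The $K$-dimensional space $\bar E_{q,l}\oplus xJ_{q,l}$ contains $E_{q,l}$. By \eqref{eq:identity} and the computation in Lemma~\ref{lem:limits}, it is the limit of $E_{q+\varepsilon xl}$. We take $p_1=x^2$, so that $E_{p_1}=x^{D-3}S_2$. By semicontinuity it suffices to find $w-1$ pairs $(q_i,l_i)$ and a functional $G$ such that:
\begin{itemize}
\item the spaces $\bar E_i=\bar E_{q_i,l_i}$ are independent, and so are the spaces $J_i=J_{q_i,l_i}$;
\item $G$ vanishes on $x^{D-3}S_2$ and on all $\bar E_i\oplus xJ_i$, and the Hessian of $G\circ\partial$ at $x^2$ has rank $K-1$.
\end{itemize}

We have $N_{D-1}-\dim V_0\le b_{D-2}+N_{D-3}\le0.1\,n\theta$ and $K^2\le0.51\,n^2K\le0.51\,n\theta$. Therefore
\[
w(K-1)+K^2\le N_{D-1}-\Lambda+K^2\le\dim V_0 .
\]
Also $w\le N_{D-1}/(K-1)\le b_{D-2}(n-1)/(2n)$, and so
\begin{equation}\label{eq:J}
2w+4\le b_{D-2}(n-1)/16 .
\end{equation}
By Lemma~\ref{lem:stat} and Remark~\ref{rem:socle}, applied to $R$, general pairs satisfy the first condition.

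Let $\mu_0\in R_4^*$ be the expectation under the standard Gaussian measure in the variables of $R$. Let $\mu_1\in R_3^*$ be the sum of the coefficients of $x_1^3,\dots,x_{n-1}^3$. Define $G$ on $x^{D-5}R_4$ and $x^{D-4}R_3$ by
\[
G(\partial(x^{D-4}f))=\mu_0(f)\quad(f\in R_4),\qquad G(\partial(x^{D-3}f))=\mu_1(f)\quad(f\in R_3),
\]
and let it vanish on the other summands $x^jR_{D-1-j}$ of $V$. In the monomial basis of $R_2\oplus xR_1$, the Hessian at $x^2$ has a real matrix $\left(\begin{smallmatrix}A&B\\B^T&0\end{smallmatrix}\right)$, with $A$ positive definite and $B$ injective. Since $B^TA^{-1}B$ is positive definite, the Hessian has rank $K-1$. If $d\ge4$, then $G$ vanishes on $R_{D-1}\oplus xR_{D-2}$ and we are done.

If $d=3$, we also need $\mu_0(J_i)=0$. Let $k=\lfloor(n-1)/2\rfloor$ and $z_j=x_{2j-1}+\sqrt{-1}\,x_{2j}$. By rotational symmetry, $\mu_0$ vanishes on $\C[z_1,\dots,z_k]_4$. This space has dimension $b_4(k)\ge b_4(n-1)/16$. By \eqref{eq:J} and Lemma~\ref{lem:stat}, general pairs in $\C[z_1,\dots,z_k]$ give independent spaces $J_i$. Perturb these pairs slightly to general pairs in $R$. As the $J_i$ were independent, the new ones are annihilated by a small perturbation of $\mu_0$. The Hessian keeps its rank.
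\end{proof}

\begin{lemma}\label{lem:span}
We have $W+V_0=V$.
\end{lemma}

\begin{proof}
It suffices to find $v_0$ particular spaces $E_p$ which span $V/V_0$. If $\ell$ is a linear form with $\partial\ell\ne0$ and $e\ge1$, then $\partial(\ell^eS_2^\circ)=\ell^{e-1}S_2^\circ$, because $\partial$ is injective on $\ell^eS_2^\circ$. Thus $E_{\ell^2}$ contains $\ell^{D-3}S_2^\circ$. The isomorphism $\partial\colon S^\circ_{D-1}/V_0\to S^\circ_{D-2}$ sends this space onto $\ell^{D-4}S_2^\circ$. So $b_{D-4}$ general choices of $\ell$ span $S^\circ_{D-1}/V_0$.

For the second ring we must also span $t^jS^\circ_{D-1-2j}$ for $1\le j\le d-1$. Take $p=t+c\ell^2$ for $d$ distinct nonzero values of $c$. The powers $p^{d-1}$ span all the forms $t^j\ell^{D-2-2j}$. Hence the sum of these $E_p$ contains $t^{d-1}S_1$ and $t^j\ell^{D-3-2j}S_2^\circ$ for $1\le j\le d-2$. Now $b_{D-5}$ general choices of $\ell$ suffice.
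\end{proof}

In the next lemma it is important that $H$ may depend on $W$.

\begin{lemma}\label{lem:uniform}
For general $W$, every subspace $H\subset S_1$ of dimension $\tau=n-c$, where $0<c<n$, satisfies
\[
\rk_W(HP_{D-2})\ \ge\ \rho-\tau cK,\qquad\text{where}\quad \rho=\Lambda\left(1-\frac{b_{D-1}(c-1)}{b_{D-1}(n-1)}\right).
\]
\end{lemma}

\begin{proof}
We first fix $H$ and show that $\rk_W(HP_{D-2})\ge\rho$ for general $W$. The group $\mathcal G\subset\GL(S_1)$ of substitutions preserving $P_1$ preserves both families of large spaces. So it suffices to find, for a general $W$, some $g\in\mathcal G$ with $\rk_W(g(H)P_{D-2})\ge\rho$. The closure of the $\mathcal G$-orbit of $H$ contains $\Gr(\tau,P_1)$, so by semicontinuity we may assume $H\subset P_1$. Then $HP_{D-2}$ has codimension $b_{D-1}(c-1)$ in $V_0$. By Lemma~\ref{lem:span}, $W\cap V_0$ has codimension $\Lambda$ in $V_0$. Lemma~\ref{lem:avg} provides $g$.

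The tuples of $w$ independent large spaces are parametrized by an open subset $\mathcal X$ of an affine space, whose coordinates are the coefficients of the forms $p,q,l$. The pairs violating the lemma form a closed subset of $\mathcal X\times\Gr(\tau,S_1)$. Suppose that it dominates $\mathcal X$. Since the Grassmannian has dimension $\tau c$, the fiber over some $H$ has a component $\mathcal Z$ of codimension at most $\tau c$ in $\mathcal X$.

Choose a transcendence basis of $\C(\mathcal Z)$ among the coordinates. It omits at most $\tau c$ of them. Discard the large spaces to which the omitted coordinates belong. At a general point of $\mathcal Z$ the remaining spaces are general. They can be completed to a tuple as in the first paragraph, so their sum $W'$ satisfies $\rk_{W'}(HP_{D-2})\ge\rho$. Since $\dim W/W'\le\tau cK$, we get $\rk_W(HP_{D-2})\ge\rho-\tau cK$, a contradiction.
\end{proof}

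\begin{proof}[Proof of Proposition~\ref{prop:res}]
Fix a general $W$ and let $L=W^\perp$. By Lemma~\ref{lem:indep} we may assume $s\ge1$. Let $\mathcal U\subset (R_2\setminus0)^s$ be the dense open set on which the codimension $e$ of $W+\sum F_{q_i}$ is minimal. Then $e\ge\Lambda-sn$, and there is nothing to prove if $e=0$. Assume $e\ge1$.

\smallskip\noindent\emph{Step 1: the incidence variety.}
The equations $G(F_{q_i})=0$ define a vector subbundle $I\subset L\times\mathcal U$ of rank $e$. Let $Y\subset L$ be the closure of its projection, and let $G\in Y$ be general. Let $Z_G\subset R_2$ be the scheme defined by the $n$ equations $G(q^{d-1}x_j)=0$. By generic smoothness, $I\to Y$ is a submersion along the fiber $Z_G^s\cap\mathcal U$. Pick $(q_1,\dots,q_s)$ in this fiber. Then $Z_G$ is smooth at each $q_i$, say of codimension $c_i\le n$, and
\begin{equation}\label{eq:dimY}
\dim Y=e+c_1+\dots+c_s .
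\end{equation}
If all $c_i$ equal $n$, then $\Lambda\le e+sn=\dim Y\le\Lambda$. Thus $e=\Lambda-sn$ and $Y=L$. So $G$ is general in $L$, and Lemma~\ref{lem:indep} finishes the proof.

Suppose instead that $c=\min c_i<n$, say $c=c_1$, and put $\tau=n-c$. For $q\in Z_G$ let
\[
H(q)=\{h\in S_1: G(q^{d-2}hR_2)=0\}.
\]
The two kernels of the pairing $(g,h)\mapsto G(q^{d-2}gh)$ on $R_2\times S_1$ are the tangent space of $Z_G$ at $q$ and $H(q)$. So the spaces $H(q)$ form a holomorphic bundle of rank $\tau$ on a small analytic neighborhood $Z$ of $q_1$ in $Z_G$. Let $A\subset V$ be the span of all $q^{d-1}H(q)$ with $q\in Z$.

Every $G'\in T_GY$ lifts to a tangent vector of $I$ at $(G,q,q_2,\dots,q_s)$, for each $q\in Z$. Hence there is $g\in R_2$ with
\[
G'(q^{d-1}h)+(d-1)\,G(q^{d-2}gh)=0\qquad\text{for all }h\in S_1 .
\]
It follows that $G'$ vanishes on $A$, and so $\dim Y\le\Lambda-\rk_WA$. On the other hand, $e\ge\max\{1,\Lambda-sn\}>\frac cn(\Lambda-sn)$, so \eqref{eq:dimY} gives $\dim Y>c\Lambda/n$. We conclude that
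\begin{equation}\label{eq:small}
\rk_WA<\tau\Lambda/n .
\end{equation}

\smallskip\noindent\emph{Step 2: a lower bound for $\rk_WA$.}
Let $H=H(q_1)$, and let $B\subset R_2$ be the tangent space of $Z$ at $q_1$. Given $g\in B$ and $h\in H$, choose an arc $q(\varepsilon)=q_1+\varepsilon g+\cdots$ in $Z$ and a section $h(\varepsilon)\in H(q(\varepsilon))$ with $h(0)=h$. All Taylor coefficients of $q(\varepsilon)^{d-1}h(\varepsilon)$ lie in $A$. The coefficient of $\varepsilon^{d-1}$ is congruent to $g^{d-1}h$ modulo $q_1$. By polarization,
\[
HB^{d-1}\subset A+q_1S_{D-3}.
\]
Let $C$ be a complement of $B\cap P_2$ in $P_2$. Then $\dim C\le c$ and $P_{D-2}=P_2^{d-1}\subset B^{d-1}+CP_{D-4}$. Therefore
\[
HP_{D-2}\subset A+q_1S_{D-3}+C\cdot HP_{D-4}.
\]
We have $\dim HP_{D-4}\le\dim HS^\circ_{D-4}=\gamma\,b_{D-3}$, where
\[
\gamma=1-\frac{b_{D-3}(c)}{b_{D-3}(n)}=1-\prod_{i=0}^{D-4}\frac{c+i}{n+i}.
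\]
Using Lemma~\ref{lem:num}(b) we obtain
\begin{equation}\label{eq:large}
\rk_WA\ \ge\ \rk_W(HP_{D-2})-0.34\,(1+c\gamma)\,\theta .
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.}
If $c=0$, then $Z$ is open in $R_2$ and $H(q)=S_1$. So $A\supset V_0$, and $\rk_WA=\Lambda$ by Lemma~\ref{lem:span}. This contradicts \eqref{eq:small}.

Let $1\le c\le n/2$. The space $H\cap P_1$ has codimension at most $c$ in $P_1$. By Lemma~\ref{lem:span}, we get $\rk_W(HP_{D-2})\ge\Lambda-b_{D-1}(c)$. Moreover
\[
b_{D-1}(c)=dn\theta\prod_{i=0}^{D-2}\frac{c+i}{n+i}\le c\theta\cdot d\,(0.52)^{2d-2}\le0.22\,c\theta .
\]
Now \eqref{eq:large} gives $\rk_WA\ge\Lambda-0.9\,c\theta\ge\Lambda-c\Lambda/n$, which contradicts \eqref{eq:small}.

Finally let $c>n/2$, so that $1\le\tau<n/2$. We have
\[
\frac{b_{D-1}(c-1)}{b_{D-1}(n-1)}=\prod_{i=-1}^{D-3}\frac{c+i}{n+i}\le\frac cn\,(1-\gamma).
\]
Thus $\rho\ge(\tau+c\gamma)\Lambda/n$ in Lemma~\ref{lem:uniform}. We combine that lemma with \eqref{eq:large}, and use $\Lambda/n\ge0.99\,\theta$, $K\le\theta/n$ and $1/c<2/n$. This gives
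\[
\rk_WA-\frac{\tau\Lambda}{n}\ \ge\ c\theta\left(0.65\,\gamma-\frac{\tau+0.68}{n}\right).
\]
Since $D\ge6$, we have $\gamma\ge1-(1-\frac{\tau}{n+2})^3$. This lower bound is concave in $\tau$. It is at least $2.9/n$ at $\tau=1$, and at least $0.87$ at $\tau=n/2$. Hence the bracket is positive for $1\le\tau\le n/2$, which again contradicts \eqref{eq:small}.
\end{proof}

\subsection{Subgeneric ranks}
Let $m(n)$ be the largest $m$ for which $m$ general spaces $T_q\subset S_D$ are independent, and put $r(n)=N-m(n)K\ge0$. By Lemma~\ref{lem:stat} and Remark~\ref{rem:socle}, $m(n)K\ge b_D-K^2-K$. Since $N-b_D\le N_{D-2}$ and $K^2+K\le6b_4$, we get
\begin{equation}\label{eq:start}
r(n)\le7.01\,b_{D-2}(n)\qquad\text{for } n\ge n_1 .
\end{equation}
This bound takes the place of a base case. We show that $r(n)$ decreases with $n$ until it drops below $K$.

\begin{lemma}\label{lem:step}
Let $n>n_1$ and $s\le m(n-1)$, and suppose that $r=N'-sK'\le7.1\,b_{D-2}$. Let $0\le a\le\min\{r,K+\lceil0.6\,\eta\rceil\}$. Let $v$ be the largest integer with $\Lambda(v,a)\ge sn$, and put $m=s+a+v$. Then:
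\begin{enumerate}[(a)]
\item Proposition~\ref{prop:res} applies to $(v-1,a)$, $(v,a)$ and $(v+1,a)$;
\item $m$ general spaces $T_q$ are independent, and $N-mK<r-a+K$;
\item if $a=r$, then $m=\lfloor N/K\rfloor$, $m+1$ general spaces $T_q$ span $S_D$, and every positive integer less than $N/K$ is nodal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $b_D(n-1)=\theta\binom n2$ and $\binom n2\le K'\le\binom n2+1$. Also $r/K'\le0.0072\,\theta$ by Lemma~\ref{lem:num}(b). With Lemma~\ref{lem:num}(a) for $n-1$, this gives
\[
0.992\,\theta\le s\le1.002\,\theta .
\]
The lower bound yields $\Lambda(v+1,a)\ge sn-K\ge0.99\,n\theta$. The upper bound and Lemma~\ref{lem:num}(c) yield
\[
N_{D-1}-sn\ge(1-1.002/d)\,b_{D-1}\ge1.33\,\eta K .
\]
So $v\ge1.33\,\eta-1-a$. Since $a+v_0\le1.3\,\eta$, we get $v-1\ge v_0$.

(b) Take $s$ general points $q\in R_2$, $a$ points $q+\varepsilon^2xl$ with general $(q,l)$, and $v$ general points $p\in S_2$. Consider the limits in Lemma~\ref{lem:limits}. Their components in $R_D$ are independent, because $s\le m(n-1)$, $a\le r$, and the $d$-th powers span $R_D$. Their components in $V$ are independent by Proposition~\ref{prop:res}. So the $m$ tangent spaces are independent for small $\varepsilon\neq0$. Moreover
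\[
N-mK=(r-a)+(\Lambda(v,a)-sn),\qquad 0\le\Lambda(v,a)-sn<K .
\]

(c) The last formula gives $m=\lfloor N/K\rfloor$. The components in $R_D$ now span $R_D$. With $v+1$ in place of $v$, the components in $V$ span $V$. So $m+1$ general tangent spaces span $S_D$.

Suppose that $mK<N$, that is, $sn<\Lambda(v,a)$. Let $G$ be given by Proposition~\ref{prop:res}. The functional $(0,G)$ annihilates the limit spaces, and these are independent. Hence it is a limit of functionals $(\mu_\varepsilon,G_\varepsilon)$ annihilating the images under $\Theta_\varepsilon$ of the $m$ tangent spaces. Then $\lambda_\varepsilon=(\mu_\varepsilon,G_\varepsilon)\circ\Theta_\varepsilon$ annihilates the tangent spaces and tends to $G\circ\partial$. For small $\varepsilon$ its Hessian at $p_1$ has rank $K-1$, so $m$ is nodal. If $mK=N$, the same argument with $v-1$ in place of $v$ shows that $m-1$ is nodal.
\end{proof}

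\begin{prop}\label{prop:sub}
For $n\ge4n_1$ we have $m(n)=\lfloor N/K\rfloor$. For $n>4n_1$, $m$ general spaces $T_q$ span a space of dimension $\min\{mK,N\}$, and every positive $m<N/K$ is nodal.
\end{prop}

\begin{proof}
Let $n>n_1$. By \eqref{eq:start} we may apply Lemma~\ref{lem:step} with $s=m(n-1)$ and $a$ as large as allowed. It gives
\[
r(n)<K\qquad\text{or}\qquad r(n)\le r(n-1)-0.6\,\eta ,
\]
and the first alternative holds whenever $r(n-1)<K'$. So once it holds, it holds for all larger $n$. Suppose that it fails for all $n_1<n\le4n_1$. Then
\[
r(n_1)\ge\sum_{n=n_1+1}^{4n_1}\frac{0.6\,b_{D-3}(n)}{(D-1)(D-2)}
=\frac{0.6\,\big(b_{D-2}(4n_1)-b_{D-2}(n_1)\big)}{(D-1)(D-2)}.
\]
For $0\le i\le D-3$ we have $i\le n_1/60$, and so $(4n_1+i)/(n_1+i)\ge3.95$. Therefore
\[
\frac{r(n_1)}{b_{D-2}(n_1)}\ge\frac{0.6\,(3.95^{D-2}-1)}{(D-1)(D-2)}\ge\frac{0.6\,(3.95^4-1)}{20}>7.2,
\]
contrary to \eqref{eq:start}. This proves the first statement. For $n>4n_1$ we can then take $a=r(n-1)$, and Lemma~\ref{lem:step}(b) and (c) give the rest.
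\end{proof}

\subsection{The perfect case}
It remains to consider $mK=N$. Here the points $q+\varepsilon^2xl$ of the degeneration force the tangential projection to have degree at least two.

\begin{prop}\label{prop:perfect}
If $n\ge4n_1+2$ and $mK=N$, then identifiability fails in rank $m$.
\end{prop}

\begin{proof}
Put $s=m(n-1)-1$ and $a=N'-sK'$. By Proposition~\ref{prop:sub} for $R$, we have $K'\le a<2K'$, and $s$ is nodal for $R$. Since $K\le0.34\,\eta$, Lemma~\ref{lem:step} applies. It gives $m=s+a+v$ with $\Lambda(v,a)=sn$.

Take the configuration from the proof of that lemma and omit one of the $s$ points in $R_2$. Let $W_\varepsilon$ be the sum of the remaining $m-1$ tangent spaces. Then $\Theta_\varepsilon W_\varepsilon$ tends to $\ker\pi'\oplus\ker\pi''$, for surjections
\[
\pi'\colon R_D\to\C^{K'},\qquad\pi''\colon V\to\C^n .
\]
For general $q\in R_2$, the map $\pi'$ is bijective on $q^{d-1}R_2$, and $\pi''$ is bijective on $F_q$. In particular the map $\PP(R_2)\dashrightarrow\PP^{K'-1}$, $[q]\mapsto[\pi'(q^d)]$, is dominant. Let $\delta$ be its degree.

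We claim that $\delta\ge2$. Let $X\subset\PP^{K'+a-1}$ be the closure of the image of $\PP(R_2)$ under the projection from the $s-1$ tangent spaces in $R_D$. It is nondegenerate, of dimension $K'-1$ and of codimension $a\ge2$. Our map is obtained by projecting $X$ further from $a$ general points of $X$. The span of $a+1$ general points of $X$ is a general $\PP^a$. By the general position theorem, it meets $X$ in $\deg X$ points in linearly general position. So this last projection has degree $\deg X-a$.

If $\delta=1$, then $X$ is a variety of minimal degree $a+1$. By the theorem of del Pezzo and Bertini \cite{EH}, it is a rational normal scroll, possibly a cone, or a cone over the Veronese surface. In each case a general point of $X$ lies on a linear subspace of codimension at most $2$ in $X$. A tangent hyperplane contains this subspace. Hence the quadratic part of its local equation on $X$ has rank at most $4$. But $\PP(R_2)\dashrightarrow X$ is a local isomorphism at a general point, and $s$ is nodal for $R$. So for some tangent hyperplane this rank is $K'-1>4$. This contradiction proves the claim.

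Choose surjections $\pi_\varepsilon\colon R_D\oplus V\to\C^K$ with kernel $\Theta_\varepsilon W_\varepsilon$ which tend to $\pi'\oplus\pi''$. Define
\[
\varphi_\varepsilon\colon R_2\times S_1\to\C^K,\qquad
\varphi_\varepsilon(q,g)=\varepsilon^{-3}\,\pi_\varepsilon\Theta_\varepsilon\big((q+\varepsilon^3xg)^d\big).
\]
Up to linear changes of coordinates, this is the affine form of the projection from $W_\varepsilon$. As $\varepsilon\to0$ it tends to
\[
\varphi_0(q,g)=\big(\pi'(q^d),\ d\,\pi''(q^{d-1}\partial(xg))\big).
\]
For general $q$, the second component is an invertible linear function of $g$. So a general fiber of $\varphi_0$ consists of $\delta d\ge2d$ points, at which the differential is invertible.

By the inverse function theorem, these solutions persist for $\varphi_\varepsilon$ with small $\varepsilon$. They persist again when the $m-1$ points are moved slightly into general position. A homogeneous map of degree $d$ which induces a birational map of projective spaces has at most $d$ such points in any fiber. Hence the projection from $m-1$ general tangent spaces is not birational. Theorem~\ref{thm:known}(b) completes the proof.
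\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cubes}]
We have $37\binom{2d}{3}\ge4n_1+2$. Part (i) is contained in Proposition~\ref{prop:sub}. If $mK<N$, identifiability follows from Proposition~\ref{prop:sub} and Lemma~\ref{lem:nodal}. It fails for $mK=N$ by Proposition~\ref{prop:perfect}, and for $mK>N$ by counting parameters. Theorem~\ref{thm:cubes} is the case $d=3$ for the first ring.
\end{proof}

\begin{remark}\label{rem:final}
\begin{enumerate}[(a)]
\item The hypothesis on $n$ enters twice. Proposition~\ref{prop:res} needs $n\ge n_1$, and about $3n_1$ further steps are used to absorb the initial error \eqref{eq:start}. We have not optimized the constants. However, for $d=3$ the term $\kappa^2$ in Lemma~\ref{lem:stat} exceeds the room available in $V$ when $n$ is small, so those cases need another argument. For $d=3$ and $n<740$ we do not claim the exact threshold.
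\item The perfect case occurs infinitely often. For cubes and the first ring, $N/K=\binom{n+5}{4}/15$, which is an integer for example when $n\equiv1\pmod{15}$. Proposition~\ref{prop:perfect} then shows that the moment equations have more than one complex solution. It does not show that a second solution is real and positive semidefinite, which is why Corollary~\ref{cor:gauss} makes no claim in the case of equality.
\end{enumerate}
\end{remark}

\end{document}
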